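\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\para}[1]{\bigskip\noindent{\bf #1}}
\begin{document}

\title{Loops and condensation in stacks of scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feynman transform of a potential with power-law coefficients assigns a mass to the stack of connected graphs of genus $g$ with $\nu$ legs. We evaluate this mass, up to a factor $1+o(1)$, as $g$ and $\nu$ tend to infinity at arbitrary relative rates. The resulting phase diagram shows that loops can force a hub to form. Where trees are generic this takes a positive density of loops, and the transition is of second order. On the critical line logarithmically many loops suffice, and the transition is abrupt.
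\end{abstract}

\maketitle

{\bf Introduction:} Morava [15 \S 2.3] uses Wick's theorem to identify certain measures on the stack of graphs with formal measures on the line. The identification is one of power series, and does not say how large the masses are or which graphs carry them. His main example, a polylogarithmic potential with exponent $\alpha>2$ and edge weight $\lambda$, is analyzed for trees, where it has a phase transition at a value $\lambda_0$.

This paper answers both questions whenever the genus $g$ and the number $\nu$ of legs go to infinity. The answer [\S 2.7] is expressed through the area cut off from one concave curve by a horizontal line. Its consequences for the example [\S 3] include the following.

$\bullet$ For $\lambda$ in an explicit interval $(\lambda_0,\lambda_1)$, where trees have no hub, a vertex of valence proportional to $\nu$ appears once $g/\nu$ exceeds an explicit number $\theta_c$. This happens even when $1<\alpha\le2$, where trees have no transition at all.

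$\bullet$ For $\lambda=\lambda_0$ and $\alpha>3$, a hub appears already at
\[
g=\frac{\alpha-3}{2}\log_2\nu+\frac{\alpha+2}{2}\log_2\log\nu+O(1)\;,
\]
and near this point each further loop doubles the odds in its favor. For $\alpha=3$ the threshold drops to about $\log_2\log\nu$.

The transition for trees was found by Bialas and Burda [4], and proofs were given by Jonsson and Stef\'ansson [12] and Janson [11]. Jurkiewicz and Krzywicki [13] computed the exponents at each fixed genus by formal methods. They found that the critical line with $\alpha>3$ behaves like the generic phase; the second result above shows where that stops being true. Rigorous work at fixed genus includes [3,10]. Burda, Correia and Krzywicki [6 \S VII] single out an extensive number of cycles as the hard case. Without the requirement of connectedness that case is an urn model [9], and exponential rates for components with prescribed degrees are studied in [2]. The sharp results I know for connected graphs of growing genus concern uniform weights, for which nothing condenses: they include the formula of Bender, Canfield and McKay [1] and its refinements [16,17].

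The first section reduces graphs to their kernels. That reduction is Wright's [18], and the device of admitting disconnected kernels comes from Pittel and Wormald [17] and de Panafieu [16]. The second section adapts the truncation and one-big-jump arguments for heavy-tailed sums (see [8]) to tails whose amplitude may be extremely small. The third describes the phases. For $\alpha>2$ every way of sending $g$ and $\nu$ to infinity is covered. For $1<\alpha\le2$ the case $g/\nu\to\theta_c$ is left open.

\section{The stack of kernels}

{\bf 1.1} Fix a potential
\[
V(u)=\sum_{d\ge3}v_du^d\;,\qquad v_d>0\;,\qquad v_d\sim c\,d^{-\alpha-1}\;,\qquad \alpha>1\;.
\]
Graphs may have loops and multiple edges. Their legs are labeled, their internal vertices have valence at least three, and automorphisms act on half-edges. The weight of $G$ is $|\Aut(G)|^{-1}$ times a factor $d!\,v_d$ for each internal vertex of valence $d$. Let $\nu!\,B_{g,\nu}$ be the total weight of the connected graphs with genus (first Betti number) $g$ and $\nu$ legs. Normalizing the weights defines a random graph $G_{g,\nu}$.

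Throughout, $k=g-1$ and $\theta=k/\nu$, and we work along a sequence on which $k,\nu\to\infty$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform along the sequence. The letters $c_1$ and $\gamma$ stand for small positive constants which may change from line to line.

\para{1.2} Put
\[
t(u)=u-V'(u)\;,\qquad M(u)=t'(u)=1-V''(u)\;.
\]
The function $t$ is continuous and strictly concave on $[0,1]$. Let $t_c>0$ be its maximum, attained at $x_c\in(0,1]$. If legs have fugacity $\tau\in(0,t_c)$, the generating function $x=x(\tau)$ of planted trees (a bare leg included) satisfies $x=\tau+V'(x)$. It converges to the least root of $t(x)=\tau$.

Call a graph {\it complex} if each component has genus at least two. Its {\it excess} is the number of edges minus the number of vertices. Pruning all trees and then erasing bivalent vertices leaves the {\it kernel}, a graph of the same excess with all valences at least three. To recover the graph, attach a set of trees to each kernel vertex, and insert in each kernel edge a sequence of vertices carrying trees. A kernel vertex of valence $j$ thus contributes $V^{(j)}(x)$, and an edge contributes $1/M(x)$. Counting kernels as pairings of half-edges, we find that complex graphs of excess $k$ have generating function
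\begin{equation}\label{F}
F(\tau)=\sum_{n\ge1}\frac{(2n+2k-1)!!}{n!\,M(x)^{n+k}}
\sum_{\substack{j_1,\dots,j_n\ge3\\ \sum j_i=2n+2k}}\ \prod_i\frac{V^{(j_i)}(x)}{j_i!}\;.
\end{equation}
These kernels have between $k$ and $3k$ edges. I will call the associated probability measure, in which the number $N$ of legs is random, the {\it free ensemble} at $\tau$. Given the kernel, the decorations of its edges and vertices are independent.

\para{1.3} Connectedness costs almost nothing at this level (cf.\ [14]). Here is a proof which needs no bound on the valences.

Pair $2E$ half-edges at random, on vertices of valence at least three. A set of vertices of total valence $2j\le E$ is paired within itself with probability $\binom Ej/\binom{2E}{2j}\le\binom Ej^{-1}$. For fixed $j$ these sets form an antichain. Each has at most $\lfloor2j/3\rfloor$ elements, chosen from at most $\lfloor 2E/3\rfloor$ vertices, so by the LYM inequality there are at most $\binom{\lfloor2E/3\rfloor}{\lfloor2j/3\rfloor}$ of them. By Vandermonde's identity, the probability of disconnection is therefore at most
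\[
\sum_{1\le j\le E/2}\binom{\lceil E/3\rceil}{\lceil j/3\rceil}^{-1}=O(1/E)\;.
\]
Hence $B_{g,\nu}=(1-O(1/k))\,[\tau^\nu]F$. Moreover $G_{g,\nu}$ is within $O(1/k)$, in total variation, of the free ensemble conditioned on $N=\nu$.

\para{1.4} Let $[x,z]$ be the interval on which $t\ge\tau$, so that $z=1$ when $\tau\le t(1)$. Write
\[
y=z-x\;,\quad a=x_c-x\;,\quad\delta=t_c-\tau\;,\quad S(\tau)=\int_x^z(t(u)-\tau)\,du\;.
\]
Then $S'=-y$ and
\[
S''=M(x)^{-1}+\one_{\tau\ge t(1)}\,|M(z)|^{-1}\;,
\]
taking the derivative from the right at $t(1)$. The region of area $S$ is convex. It lies in the triangle bounded by its base and the tangents at $x$ and $z$, the latter replaced by a vertical line if $\tau<t(1)$. Also $M$ is concave, decreasing and nonnegative on $[x,x_c]$. These facts give
\begin{equation}\label{geom}
\begin{gathered}
\half y\delta\le S\le y\delta\;,\qquad SS''\le\half y^2\;,\\
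\half aM(x)\le\delta\le aM(x)\;,\qquad aV'''(x)\le M(x)\;.
\end{gathered}
\end{equation}
In particular $S/y$ is decreasing, so $S/(\tau y)$ decreases continuously from $\infty$ to $0$. Define $\tau=\tau(\theta)$ and $\sigma>0$ by
\begin{equation}\label{saddle}
\frac{S}{\tau y}=\theta\;,\qquad
\sigma^2=\nu+\frac{\nu^2}{k}\Bigl(1-\frac{SS''}{y^2}\Bigr)\;.
\end{equation}
Thus $\nu$ and $\sigma^2$ are the first two derivatives of $-k\log S$ with respect to $\log\tau$. By \eqref{geom}, $\nu\asymp k\tau/\delta$ and $\sigma^2\asymp k\tau/\delta^2$. We will also need
\[
D=\frac{k\,(t(z)-\tau)}{S}\;,\qquad J=yD\;,\qquad\phi(\theta)=\log\tau+\theta\log S\;.
\]
Note that $D=J=0$ unless $\tau<t(1)$. Differentiation gives
\begin{equation}\label{phi}
\phi'=\log S\;,\qquad\phi''=\frac{\nu}{\theta^2\sigma^2}=\frac1{\theta\,(1+\theta-SS''/y^2)}\;.
\end{equation}

\para{1.5} After passing to a subsequence, $\tau$ has a limit $\tau_\infty\in[0,t_c]$. There are three regimes.

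$\bullet$ {\bf Fluid:} $\tau_\infty>t(1)$. Here $z$ stays away from $1$ and $V'''\asymp1$ on $[0,z]$, so $y\asymp M(x)\asymp|M(z)|\asymp\sqrt\delta$.

$\bullet$ {\bf Condensed:} $\tau_\infty<t(1)$, or $x_c=1$. Here $z=1$, $a\asymp y$, $t(1)-\tau\asymp\delta$ and $J\asymp k$. If $x_c<1$, then $y,\delta,S$ and $M(x)$ are all $\asymp1$.

$\bullet$ {\bf Transitional:} $x_c<1$ and $\tau_\infty=t(1)$. This is postponed to \S 2.6.

By the {\it window} about $\tau$ I mean the points $\tau_s=\tau e^{s/\sigma}$, with $s$ real and fixed. They satisfy $\tau_s-\tau=O(\delta/\sqrt k)$. By \eqref{geom} the logarithmic derivatives of $y$, $S$ and $M(x)$ are $O(1/\delta)$. The same holds for $M(z)$ in the fluid regime, and for $t(1)-\tau$ in the condensed one. These quantities therefore change by factors $1+o(1)$ across the window, and in both regimes Taylor's theorem gives
\begin{equation}\label{window}
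S(\tau_s)^{-k}\sim S(\tau)^{-k}\exp(s\nu/\sigma+\half s^2)\;.
\end{equation}

\para{1.6} The power law enters through two estimates. First, as $j\to\infty$,
\begin{equation}\label{nb}
[u^i]\,\frac{V^{(j)}(u)}{j!}\;\sim\;c\,j^{-\alpha-1}\,[u^i](1-u)^{\alpha-j}\qquad\text{uniformly in }i\ge0\;.
\end{equation}
Indeed, with $d=i+j$, the ratio of the two sides is the product of $d!\,v_d/(c\,\Gamma(d-\alpha))$ and $j^{\alpha+1}\Gamma(j-\alpha)/j!$. For the same reason the two sides are comparable for all $j>\alpha$, $j\ge3$. For $3\le j\le\alpha$, the function $V^{(j)}(u)$ is comparable on $[0,1)$ to $1$, or to $\log\frac2{1-u}$ if $j=\alpha$.

Second, suppose that $x_c=1$ and $M(1)=0$. As $X\to1$ in the closed unit disk,
\begin{equation}\label{M}
M(X)\sim\begin{cases}
V'''(1)\,(1-X)&\alpha>3\;,\\
-c\,(1-X)\log(1-X)&\alpha=3\;,\\
c\,|\Gamma(2-\alpha)|\,(1-X)^{\alpha-2}&2<\alpha<3\;.
\end{cases}
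\end{equation}
The first case is clear. For the others, write $M(X)=\sum h_n(1-X^n)$ with $h_n\sim cn^{1-\alpha}$. The right-hand side has an expansion of the same kind, and the difference is at most $\sum o(n^{1-\alpha})\min(2,n|1-X|)$, which is of smaller order.

Whenever $M(x_c)=0$, the point $x_c$ is the only zero of $M$ in $|X|\le x_c$, because $v_3>0$. It is a simple zero if $x_c<1$. With \eqref{M} this shows that
\begin{equation}\label{potter}
|M(X)|/M(x)\gtrsim(|x_c-X|/a)^\gamma\qquad\text{if }M(x_c)=0\text{ and }|X|\le x\;.
\end{equation}

\section{The Feynman transform at large genus}

We first evaluate $F$ at real points [\S\S 2.1--2.3], and then fix the number of legs.

\para{2.1.1} For $m\ge1$ put
\[
p_m=\frac{2\,V^{(m+2)}(x)\,y^m}{(m+2)!\,M(x)}\;,\qquad f(s)=\sum p_ms^m\;,\qquad q=1-f(1)\;.
\]
Expanding $t$ about $x$ shows that, for $0<s\le1$,
\[
1-f(s)=\frac2{M(x)y^2s^2}\int_x^{x+sy}(t(u)-\tau)\,du\;.
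\]
So $q=2S/(M(x)y^2)$, and $q\gtrsim1$ by \eqref{geom} and \S 1.5. The first two derivatives of $-\log(1-f)$ with respect to $\log s$, at $s=1$, are
\begin{equation}\label{mom}
2-J/k\qquad\text{and}\qquad\rho^2=-y^2M(z)/S-J/k+(J/k)^2\;.
\end{equation}
(The second is used only when $M(z)$ is finite.)

Give a finite list $(m_1,\dots,m_n)$ the probability
\[
\PP(m_1,\dots,m_n)=q^{k+1/2}\,\frac{(k+\half)_n}{n!}\prod p_{m_i}\;,
\]
where $(\cdot)_n$ is the rising factorial. The sum $T=\sum m_i$ has generating function $(q/(1-f))^{k+1/2}$, so it is a sum of $k$ independent, identically distributed variables.

Let $\cF$ be a family of kernels defined by a condition on the numbers $m_i=j_i-2$, and let $F_\cF$ be its part of \eqref{F}. Since $(2n+2k-1)!!=(2k-1)!!\,2^n(k+\half)_n$, we have the exact formula
\[
F_\cF(\tau)=(2k-1)!!\,(2S)^{-k}q^{-1/2}\,\PP(\cF,\,T=2k)\;.
\]
Hence
\begin{equation}\label{gas}
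F_\cF(\tau)\sim\Gamma(k)\,S^{-k}\Lambda_\cF\;,\qquad
\Lambda_\cF:=\sqrt{\frac{k}{\pi q}}\;\PP(\cF,\,T=2k)\;.
\end{equation}

\para{2.1.2} Three tools will be used repeatedly.

{\it Marking.} Marking an entry equal to $m$ and deleting it produces a factor $(k+\half)p_m/q$. The remaining list has the law $\PP'$, in which $k+\frac32$ replaces $k+\half$.

{\it Truncation.} If $f_L$ is the part of $f$ of degree at most $L$, and $f_L(e^h)<1$, then
\begin{equation}\label{trunc}
\EE[e^{hT};\ \text{all }m_i\le L]=\bigl(q/(1-f_L(e^h))\bigr)^{k+1/2}\;.
\end{equation}

{\it Local limits.} Suppose $U$ is integer-valued, $w\to\infty$, and
\begin{equation}\label{dom}
|\EE e^{i\omega U}|\le(1+c_1w^2\omega^2)^{-1}\qquad(|\omega|\le\pi)\;.
\end{equation}
By Fourier inversion all atoms of $U$ are $O(1/w)$. If also $(U-\mu)/w$ is asymptotically standard normal, dominated convergence gives
\[
w\sqrt{2\pi}\;\PP(U=n)=e^{-(n-\mu)^2/2w^2}+o(1)\qquad\text{uniformly in }n\;.
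\]

\para{2.2} Suppose that $p_1,q\gtrsim1$, that $\sum m^{2+\beta}p_m\lesssim1$ for some $\beta>0$, and that $J=O(\sqrt k)$. Lyapunov's theorem applies to $T$. So does \eqref{dom}, because $|\EE e^{i\omega T}|\le(1+p_1(1-\cos\omega))^{-k}$. Thus
\begin{equation}\label{gauss}
\PP(T=2k)\sim(2\pi k\rho^2)^{-1/2}\,e^{-J^2/2k\rho^2}\;.
\end{equation}
Marking shows that, given $T=2k$, the largest entry is $o(\sqrt k)$ in probability.

In the fluid regime $J=0$ and $p_1=V'''(x)y/(3M(x))\asymp1$. Since $V^{(j)}(x)/j!\le V(1)(1-x)^{-j}$ and $y/(1-x)\le z$, the $p_m$ decay exponentially, uniformly along the sequence. So \eqref{gauss} holds, and the largest entry is $O(\log k)$ with probability tending to one. By \eqref{mom} the family of all kernels has $\Lambda_\cF\sim\Lambda_0$, where
\begin{equation}\label{L0}
\Lambda_0=\frac1{2\pi}\sqrt{\frac{M(x)}{|M(z)|}}\;.
\end{equation}
For fixed $\tau$ this is the familiar contribution of a second critical point to large orders of perturbation theory; see [5].

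\para{2.3.1} In the condensed regime, \eqref{nb} gives $p_m\sim\epsilon\,m^{-\alpha-1}$ as $m\to\infty$, uniformly along the sequence, with amplitude
\[
\epsilon=2c\,y^{\alpha-2}/M(x)\;.
\]
This is $\asymp1$ if $x_c<1$. If $x_c=1$ it is $\lesssim1$, because $M(x)\ge V''(1)-V''(x)\gtrsim y^{\alpha-2}$. So $p_m\lesssim m^{-\alpha-1}$ for all $m$, and the summands of $T$ have a bounded moment of some order greater than one. By the weak law, $(2k-T)/J\to1$ in probability under $\PP'$. Also $\max m_i=o(k)$ in probability.

Fix $\eta>0$, small compared with $\liminf J/k$, and let $\cH$ be the family with some $m_i>\eta k$. By marking and bounded convergence, the number of such entries has expectation, on the event $T=2k$,
\[
\frac{k+\half}{q}\;\EE'[\,p_{2k-T};\ 2k-T>\eta k\,]\;\sim\;\Pi:=\frac kq\,\epsilon\,J^{-\alpha-1}\;.
\]
Marking twice bounds its second factorial moment by $O(k^2\cdot\epsilon k^{-\alpha}\cdot\epsilon k^{-\alpha-1})$, which is $o(\Pi)$. So $\PP(\cH,T=2k)\sim\Pi$. The same computation shows that, outside a part of mass $o(\Pi)$, one entry is $\sim J$ and the rest are $o(J)$. Substituting for $q$ and $\epsilon$, we get $\Lambda_\cH\sim H$, where
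\begin{equation}\label{H}
H=c\,\sqrt{\frac{M(x)}{2\pi}}\;\Bigl(\frac kS\Bigr)^{3/2}D^{-\alpha-1}\;.
\end{equation}

\para{2.3.2} The complement of $\cH$ needs care, since $\Pi\asymp\epsilon k^{-\alpha}$ can be tiny. Along a subsequence, either $\epsilon$ exceeds a fixed negative power of $k$, or it is smaller than every such power. In the second case $x_c=1$ and $y\to0$, and we distinguish $M(1)>0$ from $M(1)=0$.

(i) {\it $\epsilon$ exceeds a power of $k$.} Take $0<2\beta<\min(1,\alpha-1)$, $L=\eta k$ and $h=\beta\log k/L$. Since $e^u-1-u\le u^{1+2\beta}e^u$ for $u\ge0$,
\[
f_L(e^h)\le f(1)+hf'(1)+O(h^{1+2\beta}k^\beta)=f(1)+hf'(1)+o(h)\;.
\]
By \eqref{trunc} and \eqref{mom}, $\PP(\cH^c,T=2k)\le e^{-h(J-o(k))}\le k^{-c_1/\eta}$, with $c_1$ independent of $\eta$. For small $\eta$ this is $o(\Pi)$. If $M(1)>0$, then $\epsilon\asymp y^{\alpha-2}$, and $\sigma\lesssim\sqrt k/y$ is at most a power of $k$. In that case small $\eta$ even gives $o(\Pi/\sigma)$.

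(ii) {\it $\epsilon$ is smaller than every power, and $M(1)>0$.} Again $\epsilon\asymp y^{\alpha-2}$, and \S 1.6 gives $f(1)\lesssim\epsilon^\gamma$. A list outside $\cH$ with $T=2k$ has at least $2/\eta$ entries. This has probability $O((k\epsilon^\gamma)^{2/\eta})$, which is $o(\Pi/\sigma)$ for small $\eta$.

(iii) {\it $\epsilon$ is smaller than every power, and $M(1)=0$.} By \eqref{M}, $\alpha\ge3$, and $\epsilon\asymp y^{\alpha-3}$ if $\alpha>3$. By \S 1.6 we have $p_m\lesssim y\log(2/y)$ for $2\le m\le\alpha-2$, and $p_m\lesssim\epsilon m^{-\alpha-1}$ for larger $m$. So $\sum_{m\ge2}m^2p_m\lesssim\epsilon^\gamma$. The equation $M(1)=0$ reads $\sum\binom{m+2}2p_m=1$, whence
\[
p_1=\tfrac13+O(\epsilon^\gamma)\;,\qquad q=\tfrac23+O(\epsilon^\gamma)\;.
\]
By Stirling's formula the {\it trivalent} kernels, those with all $m_i=1$, have probability
\[
q^{k+1/2}\,\frac{(k+\half)_{2k}}{(2k)!}\;p_1^{2k}\;\sim\;2^{-k}\sqrt{\frac q{4\pi k}}\;.
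\]
Their contribution to $\Lambda$ is thus $\sim2^{-k}/2\pi$.

The other lists outside $\cH$ with $T=2k$ are negligible. Consider first those with no entry above $\alpha$, and with $n_m$ entries equal to $m$. Their probability, relative to the trivalent one, is at most $\prod_{m\ge2}((2k/p_1)^mp_m)^{n_m}/n_m!$. Summed over the non-trivalent choices, this is at most
\[
\exp\Bigl(\sum_{2\le m\le\alpha}(2k/p_1)^mp_m\Bigr)-1=o(1)\;.
\]
If exactly one entry exceeds $\alpha$, the others sum to at least $(2-\eta)k$. Marking, and \eqref{trunc} with $L=\alpha$ and $e^h=2$, bound the probability by $O(k\epsilon)\,(2+o(1))^k\,2^{-(2-\eta)k}=o(\Pi)$. Two or more entries exceed $\alpha$ with probability $O(k^2\epsilon^2)=o(\Pi)$.

All the estimates of \S\S 2.2--2.3 hold throughout the window, across which $\Lambda_0$, $H$ and $\epsilon$ change by factors $1+o(1)$.

\para{2.4.1} To fix the number of legs we need \eqref{dom} for $N$. Let
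\[
A(\tau)=\begin{cases}1/M(x(\tau))&\text{if }M(x_c)=0\;,\\ 1/(1-x(\tau))&\text{if }M(x_c)>0\;,\end{cases}
\qquad\psi(\omega)=\frac{A(\tau e^{i\omega})}{A(\tau)}\;.
\]
In the second case $x_c=1$. In both, $\psi$ is a characteristic function.

{\bf Lemma:} {\it For fixed $r>0$ and large $k$, $|\psi(\omega)|^{rk}\le(1+c_1\sigma^2\omega^2)^{-1}$ on $[-\pi,\pi]$.}

{\it Proof:} Recall that $\sigma^2\asymp k\tau/\delta^2$. The series $1-1/A$ has nonnegative coefficients and a positive linear term, so $|\psi|\le(1+c_1\tau\omega^2)^{-1}$. This suffices when $\delta\gtrsim1$.

Suppose then that $\delta\to0$. Let $X=x(\tau e^{i\omega})$ and $R=|x_c-X|/a$. Since $|X|\le x$, we have $R\ge1$ and $|X-x|\le Ra$. On the segment from $x$ to $X$, \eqref{geom} gives $|M|\le M(x)+RaV'''(x)\le2RM(x)$. Therefore
\[
\tau\,|e^{i\omega}-1|=|t(X)-t(x)|\le2R^2aM(x)\le4R^2\delta\;.
\]
Now $|\psi|\lesssim R^{-\gamma}$, by \eqref{potter} in the first case and trivially in the second. So for a large constant $C$,
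\[
|\psi(\omega)|\le\min\bigl(\half,\ (1+\omega^2/\delta^2)^{-\gamma/8}\bigr)\qquad(C\delta\le|\omega|\le\pi)\;.
\]
Every characteristic function satisfies $1-|\psi(2\omega)|^2\le4(1-|\psi(\omega)|^2)$. Doubling $|\omega|$ until it lies in $[C\delta,2C\delta]$ gives $1-|\psi(\omega)|^2\gtrsim\omega^2/\delta^2$ for $|\omega|\le C\delta$. Thus $|\psi|\le(1+\omega^2/\delta^2)^{-c_1}$ on $[-\pi,\pi]$, and Bernoulli's inequality finishes the proof. $\square$

\para{2.4.2} Given a kernel, we single out two independent {\it blocks} of its decorations. If $M(x_c)=0$, these are the decorations of two disjoint sets of $\lfloor k/2\rfloor$ edges.

If $M(x_c)>0$, kernels outside $\cH$ have probability $o(1/\sigma)$ in the free ensemble, by (i) and (ii), and we discard them. In the others, take a vertex of greatest kernel valence $j>\eta k$. By \eqref{nb}, the law of its number of trees is within a uniform factor $1+o(1)$ of the negative binomial law with generating function $((1-x)/(1-xu))^{j-\alpha}$. We may substitute that law, since this changes all probabilities by factors $1+o(1)$. It splits into two independent halves, and these, with their trees, are the blocks.

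In either case the number of legs in a block has characteristic function $\psi^n$ with $n\gtrsim k$. By the lemma it satisfies \eqref{dom} with $w=\sigma$, and hence so does $N$, given any family of these kernels. There are two consequences.

(a) Suppose $F_\cF(\tau_s)\sim F_\cF(\tau)\exp(s\nu/\sigma+\half s^2)$ for each real $s$. Convergence of moment generating functions implies convergence in law [7], so given $\cF$ the variable $(N-\nu)/\sigma$ is asymptotically standard normal. The local limit principle then yields
\[
[\tau^\nu]F_\cF\sim\frac{F_\cF(\tau)}{\sqrt{2\pi}\,\sigma\,\tau^\nu}\;.
\]
By \eqref{window} and \eqref{gas}, this applies to all kernels in the fluid regime, to $\cH$ in the condensed regime, and to the trivalent kernels in case (iii).

(b) Suppose an event $\cE$ depends only on the kernel and on the decorations outside one block. Then in the free ensemble $\Pr(\cE,N=\nu)\lesssim\Pr(\cE)/\sigma$. So if $\cE$ is negligible, it remains so given $N=\nu$. This disposes of the remaining kernels.

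\para{2.5} We next pass from valences in the kernel to valences in the graph. Work in the free ensemble, given the kernel.

A kernel vertex of valence $j$ carries $i$ trees, where $\EE u^i=V^{(j)}(xu)/V^{(j)}(x)$. At $u=1+\half(1-x)$ this is $O(2^j)$, by \S 1.6. Hence
\begin{equation}\label{tail}
\Pr(i\ge L)\lesssim2^j\,e^{-L(1-x)/3}\;,\qquad\EE\,i\lesssim j/a\;.
\end{equation}
If $j\sim J\to\infty$, then \eqref{nb} and Chebyshev's inequality give $i+j\sim J/(1-x)=D$ in probability.

A kernel edge carries on average $xV'''(x)/M(x)\le1/a$ trees, so the expected total number of trees is $O(k/a)$. The expected number of vertices of valence $d$ is $d(d-1)v_dx^{d-2}/M(x)$ along an edge, and $dv_dx^{d-2}/M(x)$ in a tree. The expected number of non-kernel vertices of valence at least $L$ is therefore
\[
\lesssim\frac k{M(x)}\sum_{d\ge L}(d^2+d/a)\,v_d\,x^{d-2}\;.
\]
If $x_c<1$ this is $O((k+\nu)x_c^L)$, since $k/\delta\asymp k+\nu$. In the condensed regime it is $O(k\epsilon\,e^{-Ly})$ for $L\ge1/y$.

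It follows that, with probability tending to one, all valences in the fluid regime are $O(\log(k+\nu))$. In the condensed regime, all non-kernel vertices and all vertices of kernel valence $o(J)$ have valence $o(D)$. Each exceptional event here lies in a union of two negligible events of the kind in (b), one for each block. So these statements survive conditioning on $N=\nu$.

\para{2.6} Consider now the transitional regime, with $\alpha>2$. The quantities $y,\delta,S,M(x),|M(z)|,q$ and $p_1$ are all $\asymp1$, and $p_m\lesssim m^{-\alpha-1}$. If $t(1)=0$ then $J=0$ throughout the window, and \eqref{window}, \eqref{gauss} and \eqref{L0} apply as before.

Suppose $t(1)>0$, and let $\theta_c$ be the value of $\theta$ at $\tau=t(1)$. Let $\phi''_-$ and $\phi''_+$ be the left and right limits of $\phi''$ at $\theta_c$. By \eqref{phi}, $\Delta:=\phi''_--\phi''_+$ is positive. The function
\[
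\tilde S(\tau)=S(\tau)+\frac{(t(1)-\tau)_+^2}{2|M(1)|}
\]
is $C^2$ near $t(1)$. Define $\tilde\tau,\tilde\sigma,\tilde\phi$ from it as in \S 1.4, with $-\tilde S'$ in place of $y$. Then $\tilde S$ satisfies \eqref{window} about $\tilde\tau$, and \S 2.4 applies there. If $\theta\le\theta_c$ the tildes change nothing. If $\theta>\theta_c$, then
\[
t(1)-\tilde\tau\;\asymp\; t(1)-\tau\;\asymp\;\theta-\theta_c\;\asymp\; J/k\;,
\]
and by \eqref{phi}
\begin{equation}\label{tilde}
\tilde\phi-\phi=\half\Delta(\theta-\theta_c)^2+O((\theta-\theta_c)^3)\;,\qquad
\sigma^2/\tilde\sigma^2\to\phi''_-/\phi''_+\;.
\end{equation}
Write $J'$ for the value of $J$ at a point of the window about $\tilde\tau$. If $J'=O(\sqrt{k\log k})$, then \eqref{mom} gives $e^{-J'^2/2k\rho^2}\sim(S/\tilde S)^k$. So \eqref{gauss}, where it holds, describes a contribution $\Gamma(k)\Lambda_0\tilde S^{-k}$ to $F$. When $J=O(\sqrt k)$ it holds for the family of all kernels, and (a) applies at $\tilde\tau$.

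Now let $J/\sqrt k\to\infty$. Put $L=\eta J$, and let $\cH$ be the family with some $m_i>L$. The argument of \S 2.3.1 applies unchanged, because $T=2k-J+O(\sqrt k)$ in probability and $kJ^{-\alpha}\to0$. So $\Lambda_\cH\sim H$ in the window about $\tau$. That window lies below $t(1)$, so \eqref{window} holds and (a) applies to $\cH$.

For the complement, fix $0<\beta<\min(1,\alpha-2)$ and a constant $K$, and put $h_0=K\log k/J$. If $\eta$ is small enough, then for $0\le h\le h_0$
\[
\sum_{m\le L}m^{2+\beta}p_me^{hm}\lesssim1+k^{K\eta}h_0^{\alpha-2-\beta}\lesssim1\;.
\]
There are two cases.

If $J^2/(k\log k)\to\infty$, use \eqref{trunc} with $h=h_0$. It gives
\[
\PP(\cH^c,T=2k)\le e^{-h_0J+O(kh_0^2)+o(1)}=k^{-K+o(1)}\;,
\]
which is $o(\Pi)$ for large $K$.

If $J=O(\sqrt{k\log k})$, work in the window about $\tilde\tau$ and take $h=J'/(k\rho^2)$, which is at most $h_0$ for large $K$. The logarithm of \eqref{trunc} is
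\[
(2k-J')h+\half k\rho^2h^2+O\bigl(kJ^{-\alpha}(1+hJ)^2+kh^{2+\beta}+h\bigr)\;,
\]
and the error tends to zero. Under the tilted weights $p_me^{hm}\one_{m\le L}$, the sum $T$ has mean $2k+o(\sqrt k)$ and variance $\sim k\rho^2$, and the local limit argument of \S 2.2 applies. Undoing the tilt gives \eqref{gauss}, with $J'$, for $\cH^c$. So (a) applies to $\cH^c$ at $\tilde\tau$. The estimates of \S 2.5 hold for both families.

\para{2.7} Say that $G_{g,\nu}$ {\it has a hub} if one vertex has valence $(1+o(1))D$ and kernel valence $(1+o(1))J$, while all other valences are $o(D)$. Here the $o(\cdot)$ terms tend to zero sufficiently slowly. Combining \S 1.3 with \S\S 2.2--2.6, and using \eqref{tilde} to remove the tildes, we have proved the

{\bf Theorem:} {\it Let $k=g-1$ and $\nu$ tend to infinity, and define $\tau$ and $\sigma$ by \eqref{saddle}. Then
\[
B_{g,\nu}\;\sim\;\frac{\Gamma(k)\;\Lambda}{\sqrt{2\pi}\;\sigma\;\tau^\nu\,S(\tau)^k}\;,
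\]
where $\Lambda$ is given as follows, in terms of \eqref{L0} and \eqref{H}.

$\bullet$ In the fluid regime $\Lambda=\Lambda_0$. With probability tending to one, all valences are $O(\log(g+\nu))$.

$\bullet$ In the condensed regime with $V''(1)\ne1$, $\Lambda=H$. With probability tending to one there is a hub.

$\bullet$ If $V''(1)=1$, then $\Lambda=H+2^{-k}/2\pi$. With probability $H/\Lambda+o(1)$ there is a hub. With probability $1-H/\Lambda+o(1)$ the kernel is trivalent and all valences are $o(D)$.

$\bullet$ In the transitional regime with $\alpha>2$, $\Lambda=\Lambda_0$ if $\tau\ge t(1)$, and otherwise
\[
\Lambda=\Lambda_0\,(\phi''_-/\phi''_+)^{1/2}\,e^{-\Delta\nu(\theta-\theta_c)^2/2}+H\,\one_{D\ge\sqrt k}\;.
\]
Up to $o(\Lambda)$, the term in $H$ is the mass of graphs with a hub, and the term in $\Lambda_0$ is the mass of graphs whose valences are all $o(\sqrt k)$.}

\section{Ensembles of scale-free networks}

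{\bf 3.1} A connected graph with $n$ internal vertices has $n+k$ internal edges, so the edge weight in [15 \S 3] can be moved to the vertices. That model corresponds to
\[
V(u)=\lambda\sum_{d\ge3}\frac{u^d}{d^{\alpha+1}}\;,
\]
and the coefficients of its formal transform [15 \S 2.2.4] are $\hat b_{1-g,\nu}=\lambda^k\,\nu!\,B_{g,\nu}$. The equations $V''(1)=1$ and $t(1)=0$ define two values
\[
\lambda_0=\frac1{\zeta(\alpha-1)-\zeta(\alpha)-2^{-\alpha}}\;<\;\lambda_1=\frac1{\zeta(\alpha)-1-2^{-\alpha}}\;,
\]
with $\lambda_0=0$ when $\alpha\le2$. The first is the critical line for trees. For a fixed loop density $\theta\in(0,\infty)$, the theorem gives three possibilities.

$\bullet$ If $\lambda\le\lambda_0$, the network is condensed for every $\theta$.

$\bullet$ If $\lambda\ge\lambda_1$, it is fluid for every $\theta$.

$\bullet$ If $\lambda_0<\lambda<\lambda_1$, let $x_*\in(0,1)$ solve $t(x_*)=t(1)$. The network is fluid below, and condensed above,
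\[
\theta_c=\frac1{1-x_*}\int_{x_*}^1\Bigl(\frac{t(u)}{t(1)}-1\Bigr)\,du\;.
\]

In the condensed phase the hub has valence asymptotic to
\[
D=\frac{t(1)-\tau}{\tau\,(1-x)}\;\nu\;.
\]
For $\lambda<\lambda_0$ and $\theta\to0$ the coefficient tends to $M(1)/t(1)$, which is consistent with the size of the condensate in trees [11,12].

\para{3.2} The free energy per leg is
\[
\lim\;\nu^{-1}\log\bigl(B_{g,\nu}/\Gamma(k)\bigr)=-\phi(\theta)\;,
\]
with $\theta\ne\theta_c$ understood if $\alpha\le2$. By \eqref{phi}, $\phi$ is always $C^1$. When $\alpha>2$ its second derivative drops by $\Delta$ at $\theta_c$, so the transition is of second order in $\theta$. When $1<\alpha\le2$ we have $M(1)=-\infty$, and $\phi''$ is continuous.

For $\alpha>2$ the last clause of the theorem locates the birth of the hub more precisely. If $D=\nu^{1/2+o(1)}$, then $H=\nu^{1-\alpha/2+o(1)}$. Comparing the two terms of $\Lambda$ shows that the probability of a hub passes from zero to one at
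\[
g=\theta_c\,\nu+(1+o(1))\sqrt{(\alpha-2)\,\Delta^{-1}\,\nu\log\nu}\;.
\]

\para{3.3} Finally let $\lambda=\lambda_0$. If $k\gtrsim\nu$ then $\epsilon\asymp1$, and there is a hub. So assume $k=o(\nu)$, and put $\beta=\min(1,\alpha-2)$. We have $\delta=\int_x^1M(u)\,du$ and $S=\int_x^1(1-u)M(u)\,du$, so \eqref{M} gives
\[
\delta\sim\frac{yM(x)}{1+\beta}\;,\quad S\sim\frac{y^2M(x)}{2+\beta}\;,\quad
J\sim\frac{2+\beta}{1+\beta}\,k\;,\quad yM(x)\sim(2+\beta)\,t_c\,\frac k\nu\;.
\]
If $2<\alpha<3$ then $\epsilon\asymp1$ again, and $H$ dominates $2^{-k}$.

If $\alpha\ge3$ then $J\sim k/q\sim3k/2$, so $H\sim\pi^{-1/2}\epsilon\,(3k/2)^{1/2-\alpha}$. The odds in favor of a hub, as given by the theorem, are therefore
\[
2\pi\,2^kH\;\sim\;2\sqrt\pi\;2^k\,(3k/2)^{1/2-\alpha}\,\epsilon\;.
\]
Writing $b=V'''(1)$ when $\alpha>3$, we have
\[
\epsilon\sim\frac{2\lambda_0}b\Bigl(\frac{3t_ck}{b\nu}\Bigr)^{(\alpha-3)/2}\quad(\alpha>3)\;,\qquad
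\epsilon\sim\frac4{\log(\nu/k)}\quad(\alpha=3)\;.
\]
So the odds are asymptotically a constant times $2^kk^{-(\alpha+2)/2}\nu^{-(\alpha-3)/2}$ in the first case, and a constant times $2^kk^{-5/2}/\log(\nu/k)$ in the second. This proves the

{\bf Corollary:} {\it Let $\lambda=\lambda_0$ and $g,\nu\to\infty$. If $2<\alpha<3$, there is a hub with probability tending to one. If $\alpha\ge3$, the probability of a hub is
\[
\bigl(1+C_\alpha\,2^{\,g_*-g}\bigr)^{-1}+o(1)
\]
for a constant $C_\alpha>0$, where
\[
g_*=\begin{cases}
\frac{\alpha-3}2\log_2\nu+\frac{\alpha+2}2\log_2\log\nu&\alpha>3\;,\\[3pt]
\log_2\log\nu+\frac52\log_2\log\log\nu&\alpha=3\;.
\end{cases}
\]
For $g=o(\nu)$ the hub has valence $\sim\sqrt{3b\,g\nu/4t_c}$ if $\alpha>3$, and of order $(g^{\alpha-2}\nu)^{1/(\alpha-1)}$ if $2<\alpha<3$.}

The change at $g_*$ is discontinuous. Below it the kernel has $2k$ vertices, all trivalent. Above it, as long as $g=o(\nu)$, a single vertex has kernel valence $\sim3k/2$. Within a bounded distance of $g_*$ both shapes occur with probability bounded away from zero, and the probability of any intermediate shape tends to zero.

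\end{document}
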